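\documentclass{amsart}
\usepackage[margin=.8in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[parfill]{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pos}{\mathcal{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lab}{lab}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Sums of Squares, Hole Density and Sparse Semidefinite Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $G$ defines a real variety by quadratic square-free monomials, and every nonnegative quadratic form on this variety is a sum of squares exactly when $G$ is chordal. We prove an approximate version of this theorem for all graphs. The relative error of the sums of squares bound is small if and only if every induced subgraph has few independent holes per vertex, and the error then equals the square of this density up to universal constants. The main step is a robust form of Dirac's theorem on simplicial vertices. As an application, we characterize the sparsity patterns of bounded clique number for which semidefinite programs of Goemans--Williamson type can be decomposed along cliques with small error.
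\end{abstract}
\maketitle

\section{Introduction}

Hilbert determined the degrees and numbers of variables for which every nonnegative form is a sum of squares. His classification is now understood as a statement about syzygies: on a totally real projective variety, all nonnegative quadratic forms are sums of squares exactly when the variety is $2$-regular \cite{BSmV,BSiV}. In optimization one rarely needs equality, and it is enough for the two cones to be close. Blekherman and Shu \cite{BS} asked how close they are on varieties cut out by quadratic square-free monomials. We determine which of these varieties admit a good approximation, and how good it is. The answer is again given by syzygies.

\subsection{Approximate Matrix Completion}

For a graph $G$ on $n$ vertices, let $X_G\subseteq\R^n$ be the zero set of the monomials $x_ix_j$ indexed by the non-edges of $G$. A quadratic form on $X_G$ is a partial symmetric matrix, specified on the diagonal and on the edges. It is nonnegative when its clique blocks are positive semidefinite (PSD), and it is a sum of squares when it has a PSD completion. Three classical theorems say that each of the following is equivalent to chordality of $G$.
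\begin{enumerate}
\item Every nonnegative quadratic form on $X_G$ is a sum of squares (Grone, Johnson, S\'a and Wolkowicz \cite{GJSW}).
\item The ideal of $X_G$ has only linear syzygies (Fr\"oberg \cite{Fr}).
\item $G$ can be reduced to the empty graph by deleting simplicial vertices (Dirac \cite{Di}).
\end{enumerate}

Blekherman and Shu \cite{BS} computed a trace-normalized distance between the two cones for graphs built from chordal and series-parallel graphs by clique sums and cones. For these graphs it depends only on the \emph{chordal girth} $g$, the length of a shortest hole (an induced cycle with at least $4$ vertices). Shu obtained bounds for the class of thickened graphs \cite{Shu2}, using his description of the locally rank one nonnegative forms by cohomology \cite{Shu1}.

The chordal girth records where the first nonlinear syzygy occurs \cite{EGHP}. For general graphs this is too little information. As we will see, the relative error of sums of squares stays bounded away from $0$ on cubic graphs of arbitrarily large girth. What matters is the number of nonlinear syzygies. We give quantitative versions of (1), (2) and (3), and prove that they remain equivalent, with constants that do not depend on the graph.

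\subsection{Semidefinite Programming}

A semidefinite program with a chordal sparsity pattern is unchanged if its PSD constraint is replaced by one small constraint for each clique \cite{FKMN,VA}. For other patterns this replacement is a relaxation. For the graphs treated in \cite{BS}, it approximates programs such as the MAX-CUT program of \cite{GW} within a factor $1+O(n/g^3)$.

For graphs of bounded clique number we find the order of the worst-case error whenever that error is small. In particular, the factor is $1+O(\log^2 n/g^2)$ once $g$ exceeds a constant multiple of $\log n$. For graphs that exclude a fixed minor and have large $g$, it is $1+\Theta(1/g^2)$, whatever the number of vertices.

\subsection{Results in Detail}

\subsubsection{Definitions}

Let $\Pos(G)$ and $\Sigma(G)$ be the cones of nonnegative quadratic forms and of sums of squares on $X_G$. For a quadratic form $q$, let $q_{\min}$ and $q_{\max}$ be its extreme values on the unit vectors of $X_G$. The sums of squares bound for $q_{\min}$ is $q_{\mathrm{sos}}=\max\{t: q-t\|x\|^2\in\Sigma(G)\}$. The \textbf{relative gap} $\delta(G)$ is the least $\delta\ge0$ such that
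\[
q_{\min}-q_{\mathrm{sos}}\le \delta\,(q_{\max}-q_{\min})\qquad\text{for all } q.
\]
This is the usual measure of error in polynomial optimization.

For $S\subseteq V(G)$, let $b_1(S)$ be the first Betti number, over $\R$, of the clique complex of the subgraph induced by $S$. The \textbf{hole density} of $G$ is
\[
h(G)=\max_{\emptyset\ne S\subseteq V(G)}\frac{b_1(S)}{|S|}.
\]
By Hochster's formula \cite{Ho}, $b_1(S)$ is the multigraded Betti number $\beta_{|S|-2,S}$ of the coordinate ring of $X_G$. Thus $h(G)$ measures the first nonlinear strand of the minimal free resolution. It vanishes for chordal graphs, and otherwise $h(G)\ge 1/g$.

\subsubsection{Main Results}

\begin{theorem}\label{thm:main}
Let $G$ be any graph and let $h=h(G)$. Then
\[
\delta(G)\ge\frac{h^2}{200(1+3h)^2},
\]
and if $h\le 1/20000$, then $\delta(G)\le 10^8h^2$. In particular, with universal implied constants,
\[
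\min\{\delta(G),1\}=\Theta\big(\min\{h(G),1\}^2\big).
\]
\end{theorem}

We have not optimized the constants, and we do not determine the order of $\delta(G)$ when it exceeds $1$.

The upper bound passes through a structure theorem. An \emph{ear} is an interval graph attached to the rest of $G$ along its two end cliques. Its length is the distance between these cliques once their common vertices are removed (see Section \ref{sec:ears}). We call $G$ \textbf{$k$-reducible} if it can be reduced to the empty graph by repeatedly deleting simplicial vertices and ears of length at least $k$.

\begin{theorem*}[Theorem \ref{thm:ears}]
If $k\ge4$ is even and $G$ is $k$-reducible, then $\delta(G)\le \frac{1}{\cos(\pi/k)}-1$.
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:structure}]
If $k\ge 8$ and $h(G)\le \frac1{2500k}$, then $G$ is $k$-reducible.
\end{theorem*}

For triangle-free graphs, reducibility is essentially the known notion of path degeneracy \cite{GGH,LO}, and the second theorem follows by counting edges. In general the difficulty is that $b_1$ is not monotone, since adding one vertex can fill any number of holes.

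Section \ref{sec:ears} shows how to complete a matrix across an ear. Section \ref{sec:lower} proves the lower bound, and Section \ref{sec:structure} proves the structure theorem. Section \ref{sec:sdp} gives the applications, including a polynomial time algorithm that estimates $\min\{\delta(G),1\}$ within a constant factor.

\section{Definitions and Preliminaries}

\subsection{Partial Matrices}

We write $\Sym(G)$ for the space of partial matrices, and $A_C$ for the block of $A\in\Sym(G)$ on a clique $C$. The numbers $q_{\min}$ and $q_{\max}$ are the extreme eigenvalues of the clique blocks. Hence $\delta(G)$ is the least $\delta\geq0$ such that
\[
0\preceq A_C\preceq I\text{ for all cliques }C\quad\Longrightarrow\quad A+\delta I\in\Sigma(G).
\]
It follows that the conical distance $\varepsilon(G)$ of \cite{BS} satisfies $\varepsilon(G)\le\delta(G)\le n\varepsilon(G)$.

A partial matrix lies in $\Sigma(G)$ exactly when it is \emph{realized} by vectors $y_v$, meaning that $\langle y_u,y_v\rangle=A_{uv}$ for every specified entry. Two realizations of a full PSD matrix differ by an isometry. So a realization of a principal submatrix of a PSD matrix extends to the whole matrix, using only its own span and new orthogonal directions.

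\subsection{Graphs}

We identify a vertex set with the subgraph it induces. The set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A vertex $v$ is \emph{simplicial} if $N(v)$ is a clique, possibly empty. It is \emph{dominated} if $N[v]\subseteq N[u]$ for some $u\ne v$. Lengths count edges, and $\alpha$ denotes the independence number.

\begin{lemma}\label{lem:walks}
Let distinct nonadjacent vertices $x,y$ be joined by walks of lengths $s$ and $t$. Suppose that, apart from $x$ and $y$, no vertex of the first walk is equal or adjacent to a vertex of the second. Then there is a hole of length at most $s+t$.
\end{lemma}
\begin{proof}
Shorten both walks to induced paths and take their union.
\end{proof}

A \textbf{clique path} for a vertex set $W$ is a sequence of cliques $C_0,\dots,C_m$ with union $W$, such that every edge of $W$ lies in some $C_i$ and $\{i:v\in C_i\}$ is an interval for every $v$. Two vertices are then adjacent exactly when their intervals meet. So $W$ is chordal, and each of its cliques lies in some $C_i$.

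\begin{lemma}\label{lem:path}
Let $L,L'$ be cliques of a chordal graph $W$ that together contain all its simplicial vertices. Then $W$ has a clique path with $C_0=L$ and $C_m=L'$.
\end{lemma}
\begin{proof}
Add vertices $z,z'$ with neighborhoods $L,L'$. The new graph is chordal, so its maximal cliques form a clique tree \cite{VA}. A leaf of this tree has a vertex in no other maximal clique. That vertex is simplicial, so the leaf is $L\cup\{z\}$ or $L'\cup\{z'\}$. The tree is therefore a path with these ends. Now delete $z$ and $z'$.
\end{proof}

\subsection{Hole Density}

Hole density does not increase on passing to an induced subgraph. If $h(G)\le1/\gamma$, then every hole has at least $\gamma$ vertices. We will also need to compare $b_1$ with the independence number. The first step of the proof is the greedy argument of Duchet and Meyniel \cite{DM}.

\begin{lemma}\label{lem:alpha}
If $H$ is connected and $h(H)\le1/\gamma$ with $\gamma>2$, then $b_1(H)\le 2\alpha(H)/(\gamma-2)$.
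\end{lemma}
\begin{proof}
Start with a single vertex $U$. While some vertex is at distance $2$ from $U$, add it to $U$ together with an intermediate vertex. The starting vertex and those chosen at distance $2$ are independent. So we end with a connected set $U$ such that $N[U]=V(H)$ and $|U|\le2\alpha(H)$.

Extend a spanning tree of $U$ to $H$ by attaching the other vertices as leaves. Each fundamental cycle has at most two vertices outside $U$, and some $b_1(H)$ of these cycles form a basis of the first homology. Adding their vertices to $U$ gives a set $U'$ with
\[
\gamma\, b_1(H)\le\gamma\, b_1(U')\le|U'|\le2\alpha(H)+2b_1(H).\qedhere
\]
\end{proof}

\section{Completing Across an Ear}\label{sec:ears}

Let $C_0,\dots,C_m$ be a clique path for $W\subseteq V(G)$. Put $E=W\setminus(C_0\cup C_m)$ and $K=C_0\cap C_m$. We call $E$ an \textbf{ear} with \textbf{hub} $K$ if $N(E)\subseteq W$ and some path in $W\setminus K$ joins $C_0\setminus K$ to $C_m\setminus K$. The \textbf{length} of the ear is the length of a shortest such path.

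For example, the interior of a long induced arc on the rim of a wheel is an ear whose hub is the center. Large wheels have small hole density and no simplicial vertex, so hubs must be allowed.

The next proof removes the hub by a Schur complement, as is done for cones in \cite{BS}. It then rotates slowly along the ear, as suggested by the case of a cycle \cite{BJT,BS}. The important point is that errors do not accumulate from one ear to the next.

\begin{theorem}\label{thm:ears}
If $k\ge4$ is even and $G$ is $k$-reducible, then $\delta(G)\le \frac{1}{\cos(\pi/k)}-1$.
\end{theorem}
\begin{proof}
Put $\theta=\pi/k$ and $\delta=1/\cos\theta-1$. We must realize every $A\in\Sym(G)$ that satisfies
\begin{equation}\label{eq:cond}
\delta I\preceq A_C\preceq(1+\delta)I\quad\text{for all cliques }C.
\end{equation}
A realization extends to a new simplicial vertex $v$, since $A_{N[v]}$ is PSD. So it suffices to extend a realization $(y_v)$ on $G-E$ across an ear $E$ of length at least $k$.

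For $v\in W\setminus K$, let $p_v$ be the vector in the span of $\{y_w:w\in K\}$ with $\langle p_v,y_w\rangle=A_{vw}$ for all $w\in K$. Define $A'\in\Sym(W\setminus K)$ by $A'_{uv}=A_{uv}-\langle p_u,p_v\rangle$. Each block $A'_C$ is a Schur complement, so its inverse is a principal submatrix of $A_{C\cup K}^{-1}$. Hence $A'$ also satisfies \eqref{eq:cond}.

For $v\in(C_0\cup C_m)\setminus K$, put $z_v=y_v-p_v$. We need vectors $z_v$ for $v\in E$, orthogonal to $\{y_w:w\in K\}$, such that the whole family $(z_v)$ realizes $A'$. We can then take $y_v=p_v+z_v$.

Let $f(v)$ be the minimum of $k$ and the distance from $C_0\setminus K$ to $v$ in $W\setminus K$. The full matrix
\[
\Theta_{uv}=\cos\big(\theta(f(u)-f(v))\big)
\]
is PSD. Define a partial matrix by $A''_{uv}=A'_{uv}/\Theta_{uv}$. On a clique $C$, the function $f$ takes at most two values, which are consecutive. Let $D_C$ be the corresponding block diagonal part of $A'_C$. Then
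\[
A''_C=(1+\delta)A'_C-\delta D_C\succeq(1+\delta)\delta I-\delta(1+\delta)I=0.
\]
Since $W\setminus K$ is chordal, $A''$ has a PSD completion \cite{GJSW}. Its entrywise product with $\Theta$ is a PSD completion $M$ of $A'$.

Let $\Lambda=f^{-1}(k/2)$. Then $M$ vanishes between $\Lambda$ and $C_0\setminus K$, where $f=0$. It also vanishes between $\Lambda$ and $C_m\setminus K$, where $f=k$. Realize $M_\Lambda$ in new orthogonal directions. The vectors on $(C_0\setminus K)\cup\Lambda$ now realize a principal submatrix of $M$, so they extend to $\{f\le k/2\}$. Likewise, those on $\Lambda\cup(C_m\setminus K)$ extend to $\{f\ge k/2\}$. Every edge of $W\setminus K$ lies in one of these two sets, so we have realized $A'$.
\end{proof}

\section{Signed Subgraphs and the Lower Bound}\label{sec:lower}

Sign cocycles give locally rank one elements of $\Pos(G)$ \cite{Shu1}, but the norms of their blocks grow with the cliques. We first find a subgraph on which arbitrary signs can be prescribed with bounded blocks.

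\begin{lemma}\label{lem:frame}
Let $\ell$ be a positive integer with $h(G)\ge1/\ell$. Then $G$ has a nonempty subgraph $F$, not necessarily induced, with the following properties.
\begin{enumerate}
\item[(i)] $F$ has minimum degree at least $2$, and has no path on $\ell+2$ vertices that all have degree $2$.
\item[(ii)] For every signing $\sigma$ of the edges of $F$ by $\pm1$, there is $A\in\Sym(G)$ with unit diagonal such that $A_{uv}=\sigma_{uv}$ on $F$ and $0\preceq A_C\preceq5I$ for all cliques $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a minimal nonempty set with $b_1(S)\ge|S|/\ell$, and take neighborhoods inside $S$. By the Mayer--Vietoris sequence, deleting a vertex whose neighborhood has $c\ge1$ components lowers $b_1$ by at most $c-1$. Deleting an isolated vertex does not change $b_1$. By minimality, every neighborhood has at least two components.

Form a graph $\hat S$ by splitting each vertex $u$ into one copy for each component of $N(u)$. An edge $uv$ lifts to an edge $\hat u\hat v$, where $\hat u$ is the copy for the component containing $v$, and vice versa. The graph $\hat S$ has no isolated vertex, and every clique of $S$ with at least two vertices lifts to a clique.

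Partition each component of $\hat S$ with at least three vertices into as many connected parts of size at least three as possible. Let each two-vertex component be a part. No part contains a $6$-clique. Otherwise we could split that clique into two triangles and grow them, one vertex at a time, into a partition of the part into two connected sets. Choose a spanning tree of each part, and let $F$ consist of the corresponding edges of $S$.

Every vertex has at least two copies, so it has degree at least $2$ in $F$. If both ends of an edge $uv$ of $F$ have degree $2$, then $\hat u$ and $\hat v$ are both leaves, and so they form a component of $\hat S$. Suppose that $w_0\cdots w_{\ell+1}$ is a path of vertices of degree $2$ in $F$. It follows that $w_1,\dots,w_\ell$ have degree $2$ in $S$. Deleting them in order lowers $b_1$ by at most $1$ in total, contrary to minimality. This proves (i).

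Given $\sigma$, choose signs $s$ on the vertices of $\hat S$ with $s(\hat u)s(\hat v)=\sigma_{uv}$ on all the spanning trees. Put $A_{uv}=s(\hat u)s(\hat v)$ if $uv$ lifts into a single part, and $A_{uv}=0$ on all other edges of $G$. With unit diagonal, each $A_C$ is a direct sum of rank one PSD sign matrices of size at most $5$. This proves (ii).
\end{proof}

Put $t=\ell+2$. By (i), one of the following holds:
\begin{equation}\label{eq:dichotomy}
\begin{gathered}
\text{$F$ has a cycle of length at most $2t$, or}\\
\text{$F$ is a subdivision of a simple graph $F_0$ of minimum degree at least $3$, with paths of length at most $t$.}
\end{gathered}
\end{equation}
We now use a theorem of Marcus, Spielman and Srivastava \cite{MSS}: every simple cubic graph has a signed adjacency matrix whose largest eigenvalue is at most $2\sqrt2$.

\begin{lemma}\label{lem:sign}
Some subgraph $F'$ of $F$ with $e(F')>0$ edges has a signing $\sigma$ such that, for all real vectors $x$,
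\[
\mathcal E(x):=\sum_{uv\in F'}(x_u-\sigma_{uv}x_v)^2\ge\frac1{40t^2}\sum_{uv\in F'}(x_u^2+x_v^2).
\]
\end{lemma}
\begin{proof}
A cycle of length $m\le2t$ with one negative edge satisfies the inequality with constant $1-\cos(\pi/m)\ge2/m^2$. So assume the second case of \eqref{eq:dichotomy}, and take $F'=F$.

Expand each vertex $v$ of $F_0$, of degree $d_v$, into a path on $d_v-2$ vertices so as to obtain a cubic graph. Take the signing from \cite{MSS}, and conjugate by a diagonal sign matrix to make the new paths positive. Testing on vectors that are constant on these paths gives a signing $\tau$ of $F_0$ with
\[
\sum_{uv\in F_0}(x_u-\tau_{uv}x_v)^2\ge(3-2\sqrt2)\sum_v(d_v-2)x_v^2\ge\frac1{18}\sum_{uv\in F_0}(x_u^2+x_v^2).
\]
Sign the path of $F$ that replaces $uv$ so that the product of its signs is $\tau_{uv}$. Let $\mathcal E_{uv}$ be its contribution to $\mathcal E$. By Cauchy--Schwarz, $(x_u-\tau_{uv}x_v)^2\le t\mathcal E_{uv}$. For $w$ on this path we also have $x_w^2\le2x_u^2+2t\mathcal E_{uv}$, and the same with $v$ in place of $u$. Therefore
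\[
\sum_{ww'\in F}(x_w^2+x_{w'}^2)\le\sum_{uv\in F_0}2t\,(x_u^2+x_v^2+2t\mathcal E_{uv})\le36t^2\mathcal E+4t^2\mathcal E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Assume $h>0$ and take $\ell=\lceil1/h\rceil$, so that $t\le1/h+3$. Put $\lambda=1/(40t^2)$. By Lemma \ref{lem:sign}, every PSD matrix $X$ with constant diagonal $c$ satisfies
\begin{equation}\label{eq:separate}
\sum_{uv\in F'}\sigma_{uv}X_{uv}\le(1-\lambda)\,c\,e(F').
\end{equation}
Extend $\sigma$ to $F$ arbitrarily and take $A$ from Lemma \ref{lem:frame}. Applying \eqref{eq:separate} to a PSD completion of $A+5\delta(G)I$ gives $1\le(1-\lambda)(1+5\delta(G))$. Hence $\delta(G)\ge\lambda/5$.
\end{proof}

\section{Graphs of Small Hole Density}\label{sec:structure}

\begin{theorem}\label{thm:structure}
If $k\ge 8$ and $h(G)\le \frac1{2500k}$, then $G$ is $k$-reducible.
\end{theorem}

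Throughout this section $k$ is an integer, and we put
\[
p=4k+17,\qquad r=24p+1,\qquad\gamma=2500k.
\]
Note that $\gamma\ge15(r+2)+26$.

A \textbf{crossing} of a vertex set $D$ is an induced path whose ends lie outside $D$ and whose interior is nonempty and lies in $D$. A nonempty set is \textbf{$s$-wide} if it has no crossing of length at most $s$. In that case no walk of length at most $s$ with interior in $D$ joins two distinct nonadjacent vertices outside $D$.

We will look for an ear inside a minimal $r$-wide set. This requires two lemmas. The first produces a clique path, and the second produces two cliques that cut off a long piece of a graph.

\subsection{The Hull of Two Cliques}

The \emph{$s$-hull} of a vertex set is the smallest superset $U$ that contains every induced path of length at most $s$ with both ends in $U$. This is a bounded version of the induced path convexity of Farber and Jamison \cite{FJ}.

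\begin{lemma}\label{lem:hull}
Let $L,L'$ be cliques in a graph whose holes all have at least $15s+26$ vertices. Then the $s$-hull of $L\cup L'$ has a clique path from $L$ to $L'$.
\end{lemma}
\begin{proof}
Build the hull through sets $U_0=L\cup L'$ and $U_{j+1}=U_j\sqcup P_j$, where $P_j$ is the interior of an induced path of length at most $s$ with ends in $U_j$. No vertex of $U_j\setminus U_0$ is simplicial in $U_j$. By Lemma \ref{lem:path}, it suffices to prove that each $U_j$ is chordal. This holds for $U_0$, where a hole would have only four vertices.

Suppose that $U_j$ is chordal and that $Q$ is a shortest hole of $U_{j+1}$. We work inside $U_{j+1}$. Let $K$ be the set of vertices adjacent to all of $Q$. We first prove the following.
\begin{equation}\label{eq:iso}
\text{If a path of length $t$ avoids $K$ and has both ends on $Q$, their distance along $Q$ is at most $5t$.}
\end{equation}
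For $z\in N[Q]\setminus K$, let $J(z)$ be the shortest arc of $Q$ containing $N[z]\cap Q$. It has length at most $2$, since otherwise $z$ and an arc between two consecutive neighbors of $z$ would form a shorter hole. We may assume that the path is induced. Let $z,z'$ be successive vertices of the path in $N[Q]$, lying $t'$ steps apart. If one of them is on $Q$, then $J(z)$ meets $J(z')$. If neither is, and both arcs between $J(z)$ and $J(z')$ are longer than $t'+2$, then either arc forms a shorter hole with the subpath from $z$ to $z'$. So $J(z)$ and $J(z')$ are within distance $t'+2$ along $Q$. Summing $t'+4\le5t'$ over successive pairs gives \eqref{eq:iso}.

If $P_j$ meets $K$, then $|P_j\cap Q|\le2$, because $P_j$ is an induced path. Otherwise \eqref{eq:iso} puts $P_j\cap Q$ in an arc with at most $10s+1$ vertices. In both cases $Q$ has an arc $v_0\cdots v_m$ inside $U_j$ with $m=5s+11\le|Q|/2$.

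Take a clique path $(C_i)$ for $U_j$ from $L$ to $L'$. We may assume that the interval of $v_0$ ends at $a$ and the interval of $v_m$ starts at $b>a$. Let $X$ be the set of vertices of $U_j$ whose intervals lie strictly between $a$ and $b$. It contains $v_2$ and is disjoint from $U_0$. The first path in the construction that meets $X$ therefore contains a crossing of $X$, inside $U_j$ and of length at most $s$.

The ends of this crossing are nonadjacent and lie in $C_a\cup C_b$. So one is in $C_a\setminus C_b$ and the other is in $C_b\setminus C_a$. Since $K\cap U_j\subseteq C_a\cap C_b$, the crossing avoids $K$. Extending it to $v_0$ and $v_m$ and using \eqref{eq:iso} gives $m\le5(s+2)$, a contradiction.
\end{proof}

\subsection{Finding a Long Piece}

The next proof uses a decomposition into cliques that is indexed by a graph instead of a tree. Decompositions of this kind are studied for locally chordal graphs in \cite{AK}.

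\begin{lemma}\label{lem:count}
Let $H$ be connected and $k$-reducible, with $h(H)\le1/\gamma$. Suppose that $V(H)=D\sqcup B$, where $D$ is $(r-2)$-wide, $B=N(D)\ne\emptyset$, and no vertex of $D$ is dominated. Then there are nonempty cliques $L,L'$ and a set $Y\subseteq D\setminus(L\cup L')$ with $N(Y)\subseteq L\cup L'$, such that some vertex of $Y$ is at distance at least $k+4$ from $L\cup L'$.
\end{lemma}
\begin{proof}
Write $\alpha=\alpha(H)$, $a=\alpha(B)$ and $b_1=b_1(H)$.

\emph{Step 1: $a\le\alpha/(6p)$.} Given $x_0\in B$, choose a neighbor $x_1\in D$. Since vertices of $D$ are not dominated, we can continue with $x_{i+1}\in N[x_i]\setminus N[x_{i-1}]$ as long as $x_i\in D$. Up to $x_{12p-1}$ this walk is an induced path, because a first chord would close a short hole. It also stays in $D$, because $D$ is $(r-2)$-wide.

Do this for each $x_0$ in a maximum independent set of $B$. Since $2(12p-1)+1=r-2$, vertices of $D$ on different paths are distinct and nonadjacent. The vertices with odd index form an independent set of size $6pa$.

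\emph{Step 2: a graph of cliques.} We construct a graph $T$ whose nodes carry nonempty cliques of $H$, called bags. Every nonempty clique will lie in a bag, and the nodes whose bags contain a given vertex $v$ will form a connected subgraph $T_v$. Follow a reduction of $H$ backwards.
\begin{itemize}
\item For a new isolated vertex $v$, add an isolated node with bag $\{v\}$.
\item For any other new simplicial vertex $v$, attach a leaf with bag $N[v]$ to a node whose bag contains $N(v)$.
\item For a new ear, add a path with bags $C_0,\dots,C_m$, and join its ends to old nodes whose bags contain $C_0$ and $C_m$.
\end{itemize}
The final graph $T$ is connected because $H$ is.

Compare $|V(T)|-e(T)$ with the difference $b_0-b_1$ of the Betti numbers of the clique complex. An isolated vertex raises both by $1$, and any other simplicial vertex changes neither. An ear lowers the first by $1$, and it attaches the contractible clique complex of $W$ along that of $C_0\cup C_m$. The latter is contractible if the hub is nonempty, and is two disjoint simplices otherwise. So $b_0-b_1$ is unchanged in the first case and drops by $1$ in the second. The cycle rank of $T$ is therefore
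\[
\mu=b_1+e,
\]
where $e$ is the number of ears with nonempty hub.

Now repeatedly delete leaves whose bag is contained in the neighboring bag. This preserves $\mu$ and the two properties of $T$. The path of an ear with a hub vertex $u$ lies on a cycle of $T_u$, so it survives. More than one node remains, since $H$ is not a clique. Each remaining leaf has a vertex that lies in no other bag. This vertex is dominated, so it is in $B$. Hence $T$ has at most $a$ leaves.

\emph{Step 3: few threads.} Mark the nodes of degree at least $3$, or one arbitrary node if $T$ is a cycle. This marks at most $a+2\mu-2$ nodes, and the unmarked nodes form disjoint paths. The subgraphs $T_v$ with $v\in B$ that contain no marked node are subpaths of these. At most $a$ of them are pairwise disjoint, so we can meet them all by marking at most $a$ more nodes.

Let $Z$ be the set of marked nodes. Then $|Z|\le2a+2\mu$, and $Z$ meets $T_v$ for every $v\in B$. In particular it contains all the leaves. The set $Z$ cuts $T$ into $|Z|+\mu-1$ \emph{threads}, which are paths, possibly closed, with ends in $Z$ and with unmarked interior nodes of degree $2$.

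An ear has length at least $8$, so it contains four pairwise nonadjacent vertices. Suppose that its hub is nonempty, and let $x$ be one of the four. Some node of the path of this ear must be marked and contain $x$. Otherwise $T_x$ would lie in that path and avoid $Z$, so $x$ would be a vertex of $D$ dominated by a hub vertex. The paths of different ears are disjoint, so $4e\le|Z|\le2a+2\mu$. Since $\mu=b_1+e$, this gives $\mu\le a+2b_1$. Thus both $|Z|$ and the number of threads are at most $5a+6b_1$.

\emph{Step 4: a long thread.} Say that $v$ is \emph{interior} to a thread if $T_v$ lies in the interior of that thread. If no thread had $p$ pairwise nonadjacent interior vertices, then Step 1 and Lemma \ref{lem:alpha} would give
\[
\alpha\le p(5a+6b_1)\le\frac56\alpha+\frac{12p}{\gamma-2}\alpha<\alpha.
\]
So some thread has pairwise nonadjacent interior vertices $x_1,\dots,x_p$, listed in order along it. Let $L,L'$ be its end bags and let $Y$ be the set of all its interior vertices. Then $Y\subseteq D$ and $N(Y)\subseteq L\cup L'$.

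Choose nodes $t_i\in T_{x_i}$. Any $T_v$ meets the interior of the thread in a subpath, or in the union of an initial and a final subpath. If it contained three of the $t_i$, it would contain a whole $T_{x_j}$ with $x_j\neq v$, and $x_j$ would be dominated. So it contains at most two.

Consider a path from $x_{2k+9}$ to $L\cup L'$. The union of the subgraphs $T_v$ along this path is connected. So it contains all $2k+8$ of the nodes $t_i$ on one side of $t_{2k+9}$. The path therefore has length at least $k+4$.
\end{proof}

\subsection{Proof of the Structure Theorem}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By induction, every proper induced subgraph of $G$ is $k$-reducible. We assume that $G$ is nonempty and has no simplicial vertex, and we find an ear of length at least $k$. Each hole produced below by Lemma \ref{lem:walks} has length at most $2r+4<\gamma$, and so is a contradiction.

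\emph{Step 1: choosing a region.} Let $D$ be any connected $3$-wide set. Give $x\in D$ the \emph{label} $N(x)\setminus D$. Labels are cliques. Adjacent vertices have nested labels, since otherwise we find a crossing of length $3$ or a hole of length $4$.

To \emph{refine} $D$, choose an inclusion-minimal label $K'$ and a component $D'$ of the set of vertices with that label. Put $B'=N(D')\cap D$. Every vertex of $B'$ has a label strictly containing $K'$. Thus $N(D')=K'\sqcup B'$, and every vertex of the clique $K'$ is adjacent to all of $D'\cup B'$. In particular, every crossing of a subset of $D'$ lies in $D'\cup B'$.

The set $V(G)$ is $r$-wide. Let $D_0$ be a minimal $r$-wide set, which is necessarily connected. Denote its labels by $\lab$, and refine it to obtain $D_1$, $K_1$ and $B_1$.

Suppose that $B_1=\emptyset$, so that $D_1=D_0$, and take $v\in D_0$. A crossing of $D_0\setminus N[v]$ has both ends in $N(v)$, so by Lemma \ref{lem:walks} it is longer than $r$. By minimality, $D_0\subseteq N[v]$. This holds for every $v\in D_0$, so the vertices of $D_0$ are simplicial. Hence $B_1\ne\emptyset$.

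It follows that $G_1=D_1\cup B_1$ is a connected proper induced subgraph of $G$. We claim that
\begin{enumerate}
\item[(a)] every nonempty subset of $D_1$ has a crossing in $G_1$ of length at most $r$;
\item[(b)] $D_1$ is $(r-2)$-wide;
\item[(c)] some vertex of $D_1$ has no neighbor in $B_1$.
\end{enumerate}
Part (a) follows from the minimality of $D_0$.

For (b), suppose that $y,y'\in B_1$ are the ends of a crossing of $D_1$ of length at most $r-2$. Choose $b\in\lab(y)\setminus K_1$ and $b'\in\lab(y')\setminus K_1$. These vertices are equal or adjacent because $D_0$ is $r$-wide. They have no neighbors in $D_1$. So Lemma \ref{lem:walks} applies to the crossing and the walk $y,b,b',y'$.

Suppose that (c) fails. Refine $D_1$ to obtain $D_2$, $K_2$ and $B_2$. Then $K_2$ contains $K_1$ and some $w\in B_1$. By (a), $D_2$ has a crossing of length at most $r$, with ends $z,z'\in B_2$. These ends have neighbors $y,y'\in B_1\setminus K_2$, respectively. Both $y$ and $y'$ are adjacent to $w$, since the labels for $D_1$ are cliques.

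The sets $\lab(y)$ and $\lab(w)$ are nested and strictly contain $K_1$, so they share a vertex $b\notin K_1$. Choose $b'$ in the same way for $y'$. The vertices $b,b'$ lie in the clique $\lab(w)$. None of $y,b,b',y'$ has a neighbor in $D_2$, so Lemma \ref{lem:walks} applies to the crossing and the walk $z,y,b,b',y',z'$. This proves (c).

In Steps 2--4, neighborhoods and distances are taken in $G_1$ unless we say otherwise.

\emph{Step 2: removing dominated vertices.} Starting from $G_1$, delete vertices of $D_1$ that are dominated in the current graph, one at a time, for as long as possible. Let $S\supseteq B_1$ be what remains. Deleting a dominated vertex does not change distances between the others, so distances in $S$ agree with those in $G_1$.

We claim that $N[S]=G_1$. Otherwise, by (a), the set $D_1\setminus N[S]$ has a crossing of length at most $r$. Its ends have neighbors in $S$, and these neighbors are joined by a path in $S$ of length at most $r+2$. Lemma \ref{lem:walks} applies.

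By (c), $S$ meets $D_1$. Let $D$ be a component of $S\cap D_1$, and let $B\subseteq B_1$ be its neighborhood in $S$. The set $B$ is nonempty because $S$ is connected. By (b) and the induction hypothesis, Lemma \ref{lem:count} applies to $H=D\cup B$. It gives cliques $L,L'$, a set $Y\subseteq D$ whose neighborhood in $S$ lies in $L\cup L'$, and a vertex $c\in Y$ at distance at least $k+4$ from $L\cup L'$ in $H$. A shortest path in $S$ from $c$ to $L\cup L'$ lies in $H$, so this distance is the same in $S$ and in $G_1$.

\emph{Step 3: restoring the dominated vertices.} Let $M$ be the component of $c$ in $G_1\setminus N[L\cup L']$. We show that $M\subseteq D_1$.

Suppose that $x,y\in M$ are equal or adjacent, and that there are vertices $u\in N[x]\cap Y$ and $v\in N[y]\cap(S\setminus Y)$. Then $v\notin L\cup L'$. A shortest path from $u$ to $v$ in $S$ has length at most $3$, and it has an interior vertex $l\in L\cup L'$. The two neighbors of $l$ on this path are nonadjacent. They are joined through $l$, and also by the rest of the closed walk through $u,x,y,v$, whose other vertices avoid $N[l]$. Lemma \ref{lem:walks} applies.

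So no such $x,y,u,v$ exist. Now $M$ is connected, contains $c\in Y$, and lies in $N[S]$. It follows that $N[x]\cap S\subseteq Y$ for all $x\in M$. Since $B_1\subseteq S\setminus Y$, we have $M\subseteq D_1$.

\emph{Step 4: the hull contains $N[M]$.} Let $U$ be the $(r+2)$-hull of $L\cup L'$ in $G_1$. If $M\setminus U$ is nonempty, then by (a) it has a crossing of length at most $r$, with ends $x,y$. Put $\hat x=x$ if $x\in U$. Otherwise $x\in N(M)$, and we let $\hat x$ be a neighbor of $x$ in $L\cup L'$. Define $\hat y$ in the same way.

The vertices $\hat x,\hat y\in U$ are joined by a walk of length at most $r+2$ whose other vertices lie outside $U$. By the definition of the hull, they are equal or adjacent. But $L\cup L'$ has no neighbors in $M$, so Lemma \ref{lem:walks} applies to the crossing and the walk $x,\hat x,\hat y,y$. Hence $M\subseteq U$.

Each vertex of $N(M)$ is the middle of an induced path of length $2$ from $M$ to $L\cup L'$. So $N[M]\subseteq U$.

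\emph{Step 5: the ear.} By Lemma \ref{lem:hull}, $U$ has a clique path $(C_i)$ from $L$ to $L'$. Follow a shortest path in $G_1$ from $c$ towards $L\cup L'$ for $k+2$ steps. This gives a path $P\subseteq M$ from $c$ to a vertex $c'$. Reversing the clique path if necessary, assume that the interval of $c$ ends at $a$ and the interval of $c'$ starts at $b>a$. Let $E$ be the set of vertices of $U$ whose intervals lie strictly between $a$ and $b$.

The path $P$ meets each of $C_a,\dots,C_b$, so every vertex of $E$ is on $P$ or adjacent to it. No vertex of $L\cup L'$ has a neighbor in $E$, because its interval would then meet that of $c$ or $c'$. Thus $E\subseteq M$. By Steps 3 and 4, all neighbors of $E$ in $G$ lie in $U\cup K_1$, and hence in $C_a\cup C_b\cup K_1$.

The cliques $C_a$ and $C_b$ are at distance at least $k$ in $G_1$. They are joined within $C_a\cup\dots\cup C_b$, since $P$ forces consecutive cliques to intersect. The clique path $C_a\cup K_1,\dots,C_b\cup K_1$ therefore exhibits $E$ as an ear of $G$ with hub $K_1$ and length at least $k$.
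\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
If $h=0$, then $G$ is chordal. Otherwise let $k$ be the largest even integer with $k\le1/(2500h)$. Then $k\ge8$, and $k\ge\frac45(k+2)>1/(3125h)$. Theorems \ref{thm:structure} and \ref{thm:ears} give $\delta(G)\le6/k^2\le10^8h^2$.
\end{proof}

\section{Applications to Semidefinite Programming}\label{sec:sdp}

Let $B^0,\dots,B^m$ be symmetric matrices with zero diagonal that are supported on the edges of $G$. Consider the program
\begin{equation*}
\begin{aligned}
\text{maximize}\quad&\langle B^0,X\rangle\\
\text{such that}\quad&X_{vv}=1&&\text{for all }v,\\
&\langle B^i,X\rangle\le b_i&&\text{for }1\le i\le m,\\
&X\succeq0,
\end{aligned}\tag{SDP}
\end{equation*}
where all $b_i\ge0$, so that $I$ is feasible. With $m=0$ this includes the MAX-CUT program, with its constant term removed. Let $\nu$ be the value of (SDP). Let $\nu'$ be the value when $X\succeq0$ is relaxed to $X\in\Pos(G)$, and let $\omega$ be the clique number of $G$.

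\begin{theorem}\label{thm:sdp}
Let $h=h(G)$. Every such program satisfies $\nu\le\nu'\le(1+\omega\,\delta(G))\,\nu$. In particular, if $h\le1/20000$, then
\[
\nu'\le(1+10^8\,\omega h^2)\,\nu.
\]
Conversely, if $G$ is not chordal, then some such program with $m=0$ has
\[
\nu'\ge\Big(1+\frac{h^2}{40(1+3h)^2}\Big)\nu>0.
\]
\end{theorem}
\begin{proof}
An optimal point $X'$ of the relaxation has $0\preceq X'_C\preceq\omega I$ on every clique. Hence a completion of $(X'+\omega\delta(G)I)/(1+\omega\delta(G))$ is feasible for (SDP), and its value is $\nu'/(1+\omega\delta(G))$.

For the converse, let $B^0$ be the signed adjacency matrix of the graph $F'$ of Section \ref{sec:lower}. Lemma \ref{lem:frame} gives $\nu'\ge2e(F')$, while \eqref{eq:separate} gives $\nu\le2(1-\lambda)e(F')$.
\end{proof}

\begin{remark}
The factor $\omega$ is necessary. Replace each vertex of a $g$-cycle by a clique of $j$ twins, so that $\omega=2j$ and $h=1/g$. Let $A$ be the sign matrix of the cycle with unit diagonal and one negative edge, and copy its entries to the twins. If the copy becomes completable after adding $tI$, then averaging the vectors of each set of twins realizes $A+(t/j)I$. This forces $t\ge j(1/\cos(\pi/g)-1)$, and a separating hyperplane gives a program with $\nu'/\nu=1+\Omega(\omega h^2)$.
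\end{remark}

\subsection{Bounds from the Chordal Girth}

\begin{theorem}\label{thm:girth}
Let $G$ have $n$ vertices and finite chordal girth $g$.
\begin{enumerate}
\item If $g\ge12\log_2n$, then $h(G)\le4\log_2n/g$. Consequently $\min\{\delta(G),1\}=O(\log^2n/g^2)$ for every $G$.
\item If $G$ has no $K_s$ minor, then $\min\{h(G),1\}=\Theta_s(1/g)$ and $\min\{\delta(G),1\}=\Theta_s(1/g^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $F$ from Lemma \ref{lem:frame} with $\ell=\lceil1/h(G)\rceil$. Given a cycle of $F$, make exactly one of its edges negative. The matrix from Lemma \ref{lem:frame} cannot be realized on the vertices of this cycle, so they do not induce a chordal graph. Hence every cycle of $F$ has length at least $g$.

A graph of minimum degree at least $3$ on at most $n$ vertices has a cycle of length at most $\kappa=2\log_2n$. If it has no $K_s$ minor, one can instead take a constant $\kappa=\kappa(s)\ge2$ \cite{Th}. By \eqref{eq:dichotomy}, $g\le\kappa\,(1/h(G)+3)$. So $h(G)\le2\kappa/g$ whenever $g\ge6\kappa$. Now use $h(G)\ge1/g$ and Theorem \ref{thm:main}.
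\end{proof}

The logarithm cannot be removed. Take a cubic graph with $j$ vertices and girth $\Theta(\log j)$, and replace its edges by paths of length $t\le j$. The result has $g=\Theta(t\log n)$ and $h\ge1/(3t)$, so its relative gap is $\Omega(\log^2n/g^2)$.

\subsection{Recognizing Good Sparsity Patterns}

The hole density is a maximum over exponentially many sets. Nevertheless, the quality of a sparsity pattern can be estimated efficiently.

\begin{theorem}
There is a polynomial time algorithm that computes $\min\{\delta(G),1\}$ within a universal constant factor.
\end{theorem}
\begin{proof}
Fix an even $k\ge8$, and try to reduce $G$ greedily. Delete a simplicial vertex if there is one. Otherwise, consider each pair of vertices $c,c'$ and each component $E$ of $G\setminus(N[c]\cup N[c'])$. Put $L=N(E)\cap N(c)$, $L'=N(E)\cap N(c')$ and $K=L\cap L'$. Delete $E$ if $L$ and $L'$ are cliques, $N[E]$ is chordal, and the distance from $L\setminus K$ to $L'\setminus K$ in $N[E]\setminus K$ is finite and at least $k$. By Lemma \ref{lem:path}, such a set is an ear.

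If this procedure empties the graph, then $\delta(G)\le6/k^2$. If $h(G)\le1/(2500k)$, it cannot get stuck. Indeed, the ear found in Step 5 above is a union of components of $G\setminus(N[c]\cup N[c'])$, and the component containing the interior of a shortest path across the ear passes the test. So failure implies $\delta(G)=\Omega(1/k^2)$, by Theorem \ref{thm:main}.

If $G$ is chordal, output $0$. Otherwise the procedure fails for all $k>n$. Output $1/k^2$ for the largest even $k\ge8$ at which it succeeds, or $1$ if there is none.
\end{proof}

\end{document}
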